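\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\ov}[1]{$\overline{\mathbf{#1}}$}
\newcommand{\un}[1]{$\underline{\mathbf{#1}}$}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{The magic constants of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge-magic labeling of the cycle $C_n$ places the integers $1,\dots,2n$ on
its vertices and edges so that every edge, together with its two ends, has the
same sum $k$. Double counting shows that $(5n+3)/2\le k\le(7n+3)/2$. In 1998,
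Godbold and Slater conjectured that, if $n\neq5$, every integer $k$ in this
range is attained. We prove this conjecture for all $n$. The proof is
constructive: a stretching operation, applied to finitely many explicit
labelings, produces the required ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$. An {\em edge-magic labeling} of the cycle $C_n$ is a bijection $f$
from the set of its vertices and edges onto $\{1,\dots,2n\}$ such that
$$
f(u)+f(uv)+f(v)=k
$$
for some integer $k$ and every edge $uv$. The integer $k$ is the {\em magic
constant}, or {\em valence}, of $f$. In additive terms, we ask for an
$n$-element set $A\subset\{1,\dots,2n\}$ and a Hamilton cycle on $A$ such that
the sumset of $A$ restricted to this cycle is the image of
$\{1,\dots,2n\}\setminus A$ under the reflection $x\mapsto k-x$.

These labelings were introduced, for arbitrary graphs, by Kotzig and Rosa
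\cite{KR}; see \cite{Gal,WBMS} for surveys. The existence question for cycles
was answered in their paper.

\begin{theirtheorem}[Kotzig and Rosa]
Every cycle has an edge-magic labeling.
\end{theirtheorem}

A finer problem is to determine which constants occur. When the $n$ edge sums
are added, each vertex label is counted twice and each edge label once. Hence
\begin{equation}
\label{count}
nk=n(2n+1)+\sum_{v}f(v),
\end{equation}
where $v$ runs over the vertices. The last sum lies between $n(n+1)/2$ and
$n(3n+1)/2$, so that
\begin{equation}
\label{range}
\frac{5n+3}{2}\le k\le\frac{7n+3}{2}.
\end{equation}
Godbold and Slater \cite{GS} showed that these bounds are the right ones.

\begin{theirtheorem}[Godbold and Slater]
For every $n\ge3$, the least and the greatest integer satisfying \eqref{range}
are magic constants of $C_n$.
\end{theirtheorem}

The pentagon misses two of the intermediate values. In the same paper, Godbold
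and Slater proposed that no other cycle misses any.

\begin{conjecture}[Godbold and Slater]
If $n\ge3$ and $n\neq5$, then every integer $k$ satisfying \eqref{range} is a
magic constant of $C_n$.
\end{conjecture}

The labelings of short cycles have been enumerated by computer, up to $n=18$ by
Baker and Sawada \cite{BS}. For general $n$, explicit labelings are known for a
few constants at the ends and at the center of the range, see \cite{WBMS}.
Further constants come from product constructions, such as the following one of
McQuillan \cite{McQ}.

\begin{theirtheorem}[McQuillan]
Let $k$ be a magic constant of $C_m$ and let $d$ be an odd positive integer.
Then $dk-3(d-1)/2$ and $k+3(d-1)m$ are magic constants of $C_{dm}$.
\end{theirtheorem}

L\'opez, Muntaner-Batle and Rius-Font \cite{LMR} used a product of digraphs to
bound from below the number of magic constants of $C_n$ in terms of the prime
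factorization of $n$. This approach was developed by L\'opez, Muntaner-Batle
and Prabu \cite{LMP2}; see also \cite{TMI} for a more recent account. Such
constructions depend on the divisors of $n$, and they give nothing new when $n$
is prime.

In this paper we prove the conjecture of Godbold and Slater for every $n$
(Theorem \ref{main}). Instead of multiplying labelings, we lengthen them. We
replace some paths with two edges by zigzags of arbitrary length, of the kind
that appears in Rosa's $\alpha$-labelings of paths \cite{Rosa}, and we give a
counting condition under which the result is again magic (Proposition
\ref{stretch}). A single labeling can be stretched in two independent ways. It
then accounts for a whole residue class of pairs $(n,k)$, inside a sector as
wide as half of the range \eqref{range}. The proof is thereby reduced to
thirty-one explicit labelings and two hexagons. Each can be checked by hand,
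and none of the results quoted above is needed.

The paper is organized as follows. Section 2 fixes the notation and introduces
two coordinates $p$ and $q$ on the range \eqref{range}. Section 3 describes the
stretching operation and works out an example. Section 4 treats the case
$q\ge4$. Section 5 treats the constants closest to the center, $0\le q\le3$,
and concludes the proof.

\section{Terminology and preliminaries}

We write $[a,b]$ for the set of integers $t$ with $a\le t\le b$. An edge-magic
labeling is determined by its constant $k$ and by the cyclic sequence
$v_1,\dots,v_n$ of its vertex labels. We call such a sequence a {\em magic
cycle}. Thus $v_1,\dots,v_n$ is a magic cycle of constant $k$ if and only if
the $2n$ numbers
$$
v_1,\ \dots,\ v_n,\quad k-v_1-v_2,\ \dots,\ k-v_{n-1}-v_n,\ k-v_n-v_1
$$
are the elements of $[1,2n]$. The {\em triple} of an edge consists of its label
and the labels of its two ends.

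The {\em type} of a magic cycle of length $n$ and constant $k$ is the pair
$(p,q)$, where
$$
p=2k-5n-3\quad\text{and}\quad q=3n+1-k.
$$
It determines $n$ and $k$, since
$$
n=p+2q+1\quad\text{and}\quad k=3p+5q+4.
$$
We say that a pair of integers $(p,q)$ is {\em realized} if it is the type of
some magic cycle. The lower half of the range \eqref{range}, where
$k\le3n+1$, corresponds to $p,q\ge0$. The usual complementation shows that it
is enough to consider this half.

\begin{lemma}
\label{dual}
If $k$ is a magic constant of $C_n$, then so is $6n+3-k$.
\end{lemma}

\begin{proof}
Replace each label $t$ by $2n+1-t$.
\end{proof}

The next lemma uses the {\em odd labeling} described in \cite{LMP1}.

\begin{lemma}
\label{odd}
If $(0,q)$ is realized, then so is $(2q,0)$.
\end{lemma}

\begin{proof}
A magic cycle of type $(0,q)$ has $n=2q+1$ and $k=(5n+3)/2$. By \eqref{count},
its vertex labels add up to $n(n+1)/2$, so they are $1,\dots,n$. Replace each
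vertex label $v$ by $2v-1$ and each edge label $e$ by $2(e-n)$. The new labels
form the set $[1,2n]$, and each triple has sum $2k-2n-2=3n+1$. The new type is
therefore $(n-1,0)$.
\end{proof}

The exception for the pentagon is well known \cite{GS,WBMS}. We include a proof
for completeness.

\begin{lemma}
\label{five}
Neither $15$ nor $18$ is a magic constant of $C_5$.
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, we may assume that $k=15$. By \eqref{count}, the vertex
labels add up to $20$. No triple contains two of the numbers $7,8,9,10$, and
there are five triples. Hence at most one of these numbers is a vertex label.
If none is, the vertex labels are $2,3,4,5,6$, and the edge labeled $1$ cannot
have sum $15$.

So the cycle is $v,a,b,c,d$ with $v\in[7,10]$, and the other three elements of
$[7,10]$ label the edges $ab$, $bc$ and $cd$. As $v+(a+b)+(c+d)=20$, the labels
of $ab$ and $cd$ add up to $v+10$. This forces $v=7$ and, up to reversal,
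$$
a+b=7,\quad b+c=5,\quad c+d=6.
$$
The two triples containing $7$ must be $\{7,2,6\}$ and $\{7,3,5\}$, one
containing $a$ and the other $d$. Therefore $\{b,c\}=\{1,4\}$. Then $(a,d)$ is
$(6,2)$ or $(3,5)$, so $a$ and $d$ lie in the same triple, a contradiction.
\end{proof}

\section{Stretching a magic cycle}

Throughout this section, $M$ is a magic cycle of length $n\ge5$ and constant
$k$.

A {\em fold} of $M$ is a path $F$ with two edges whose vertex labels, read in
one of the two directions, are of the form
$$
x,\ y,\ x+1.
$$
We call $y$ the {\em tip} of $F$, and we put $z=k-x-y-1$. The {\em first edge}
of $F$ has triple $\{x,y,z+1\}$ and its {\em second edge} has triple
$\{x+1,y,z\}$. When necessary we write $x_F,y_F,z_F$ for $x,y,z$. For an
integer $t$, let
$$
\sigma_F(t)=\mathbf 1_{t>x}+\mathbf 1_{t>y}+2\cdot\mathbf 1_{t>z}.
$$

Let $\cF$ be a set of pairwise edge-disjoint folds, and let $w=(w_F)_{F\in\cF}$
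be a family of non-negative integers. We define
$$
\phi(t)=t+\sum_{F\in\cF}(w_F-1)\,\sigma_F(t)
\quad\text{and}\quad
n'=n+2\sum_{F\in\cF}(w_F-1),
$$
and we assume that $n'\ge3$. The {\em stretched cycle} $M^w$ is obtained from
$M$ as follows. Each label $t$ is replaced by $\phi(t)$. Then each fold
$F\in\cF$ is replaced by a path with $2w_F$ edges and the same ends. Starting
from the end that was labeled $x$, the vertices of this path are labeled
\begin{equation}
\label{zigv}
\phi(x),\ \phi(y),\ \phi(x)+1,\ \phi(y)+1,\ \dots,\ \phi(y)+w_F-1,\ \phi(x)+w_F,
\end{equation}
and its edges are labeled
\begin{equation}
\label{zige}
\phi(z+1),\ \phi(z+1)-1,\ \dots,\ \phi(z+1)-2w_F+1.
\end{equation}
If $w_F=0$, this means that $F$ is contracted to a single vertex.

\begin{lemma}
\label{bijection}
With this notation, the following assertions hold.
\begin{itemize}
\item[(i)] The labeling of $M^w$ is well defined, and it is a bijection from
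the vertices and edges of $C_{n'}$ onto $[1,2n']$.
\item[(ii)] The sum of each triple of $M^w$ is equal to
$\phi(a)+\phi(b)+\phi(c)$, where $\{a,b,c\}$ is the triple of some edge of $M$
that is not the second edge of a fold of $\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that the $4|\cF|$ numbers $x_F,y_F,z_F,z_F+1$ are pairwise
distinct. The numbers $z_F$ and $z_F+1$ label distinct edges, whereas $x_F$ and
$y_F$ label vertices. Both edges at the tip of a fold belong to that fold, so
the tip lies in no other fold of $\cF$. Finally, two edge-disjoint folds with
the same value of $x$ would form a cycle of length $4$, and $n\ge5$.

It follows from the definition of $\phi$ that, for $t\in[1,2n]$,
$$
\phi(t+1)-\phi(t)=
\left\{
\begin{array}{cl}
w_F & \text{if } t=x_F \text{ or } t=y_F,\\
2w_F-1 & \text{if } t=z_F,\\
1 & \text{otherwise.}
\end{array}
\right.
$$
In particular, the last term of \eqref{zigv} is $\phi(x+1)$, so the labeling is
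well defined. Also $\phi(z_F+2)-\phi(z_F)=2w_F$, and the numbers \eqref{zige}
are the $2w_F$ consecutive integers starting at $\phi(z_F)$.

We have $\phi(1)=1$ and $\phi(2n+1)=2n'+1$. If the terms $\phi(z_F+1)$ are
deleted from the sequence $\phi(1),\dots,\phi(2n+1)$, what remains is
non-decreasing. Hence $[1,2n']$ is the union of the following sets:
\begin{itemize}
\item[(a)] for each $F\in\cF$, the three intervals, possibly empty, that start
at $\phi(x_F)$, $\phi(y_F)$ and $\phi(z_F)$ and have $w_F$, $w_F$ and $2w_F$
elements, respectively;
\item[(b)] the singletons $\{\phi(t)\}$, where $t\in[1,2n]$ is not of the form
$x_F$, $y_F$, $z_F$ or $z_F+1$.
\end{itemize}
The integers in (a) occur in \eqref{zigv} and \eqref{zige}. Those in (b) label
vertices and edges inherited from $M$. Thus every element of $[1,2n']$ is used.
Since $M^w$ has $n'$ vertices and $n'$ edges, this proves (i).

Assertion (ii) is clear for an edge inherited from $M$. Along the path that
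replaces $F$, the sum of two consecutive vertex labels increases by $1$ at each
step, while the edge label decreases by $1$. So every triple of this path has
sum $\phi(x)+\phi(y)+\phi(z+1)$, and $\{x,y,z+1\}$ is the triple of the first
edge of $F$.
\end{proof}

For a set $\cF$ of pairwise edge-disjoint folds, we put
$\sigma_{\cF}=\sum_{F\in\cF}\sigma_F$. We say that $\cF$ is {\em
$\kappa$-balanced} if
\begin{equation}
\label{balance}
\sigma_{\cF}(a)+\sigma_{\cF}(b)+\sigma_{\cF}(c)=\kappa\,|\cF|
\end{equation}
for the triple $\{a,b,c\}$ of every edge of $M$ other than the second edges of
the folds of $\cF$. The empty set is $\kappa$-balanced for every $\kappa$.

\begin{proposition}
\label{stretch}
Let $M$ have type $(p,q)$. Let $\cP$ and $\cQ$ be disjoint sets of folds of $M$
such that the folds of $\cP\cup\cQ$ are pairwise edge-disjoint. Assume that
$\cP$ is $6$-balanced and that $\cQ$ is $5$-balanced. Then, for all integers
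$i,j\ge0$, the pair
$$
(p',q')=\bigl(p+2(i-1)|\cP|,\ q+(j-1)|\cQ|\bigr)
$$
is realized, provided that $p'+2q'+1\ge3$.
\end{proposition}

\begin{proof}
Take $\cF=\cP\cup\cQ$, with $w_F=i$ for $F\in\cP$ and $w_F=j$ for $F\in\cQ$.
Then
$$
\phi(t)=t+(i-1)\sigma_{\cP}(t)+(j-1)\sigma_{\cQ}(t)
$$
and
$$
n'=n+2(i-1)|\cP|+2(j-1)|\cQ|=p'+2q'+1.
$$
By Lemma \ref{bijection} and \eqref{balance}, $M^w$ is a magic cycle of length
$n'$ and constant
$$
k+6(i-1)|\cP|+5(j-1)|\cQ|=3p'+5q'+4.
$$
Its type is therefore $(p',q')$.
\end{proof}

From now on we display $M$, $\cP$ and $\cQ$ together, as a {\em seed}. This is
the cyclic sequence of vertex labels of $M$, in which the tips of the folds of
$\cP$ are overlined and the tips of the folds of $\cQ$ are underlined. A seed
of length $n$, given with its constant $k$, is {\em valid} if the hypotheses of
Proposition \ref{stretch} hold. In other words:
\begin{itemize}
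\item[(V1)] the vertex labels $v_m$ and the edge labels $k-v_m-v_{m+1}$
together form $[1,2n]$;
\item[(V2)] the two neighbors of each marked term are consecutive integers, and
no two marked terms are adjacent;
\item[(V3)] equality \eqref{balance} holds for $\cP$ with $\kappa=6$, and for
$\cQ$ with $\kappa=5$.
\end{itemize}

\noindent{\bf Example.} {\it
Let $k=47$ and consider the seed of length $17$
\begin{center}
\rm 12, \un{1}, 13, 2, 14, 3, \ov{24}, 4, 25, 16, \un{5}, 15, 9, \un{17}, 8, \ov{29}, 7.
\end{center}
The values of $(x,y,z)$ are $(3,24,19)$ and $(7,29,10)$ for the folds of $\cP$,
and $(12,1,33)$, $(15,5,26)$ and $(8,17,21)$ for those of $\cQ$. In the array
below, $e$ is the label of the edge joining $v$ to the next vertex, and each
line marked ``sum'' gives the left-hand side of \eqref{balance} for that edge.
$$
\begin{array}{c|ccccccccccccccccc}
v&12&1&13&2&14&3&24&4&25&16&5&15&9&17&8&29&7\\
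e&34&33&32&31&30&20&19&18&6&26&27&23&21&22&10&11&28\\
\hline
\sigma_{\cP}(v)&4&0&4&0&4&0&6&1&7&4&1&4&2&4&2&7&1\\
\sigma_{\cP}(e)&8&8&8&8&8&6&4&4&1&7&7&6&6&6&2&4&7\\
\text{sum}&12&12&12&12&12&12&11&12&12&12&12&12&12&12&11&12&12\\
\hline
\sigma_{\cQ}(v)&3&0&4&1&4&1&8&1&8&5&1&4&3&5&2&10&2\\
\sigma_{\cQ}(e)&12&10&10&10&10&6&6&6&2&8&10&8&6&8&3&3&10\\
\text{sum}&15&14&15&15&15&15&15&15&15&14&15&15&14&15&15&15&15
\end{array}
$$
The first two lines give {\rm(V1)}. The sums differ from $12=6|\cP|$ only at
the edges labeled $19$ and $10$, and from $15=5|\cQ|$ only at those labeled
$33$, $26$ and $21$. These are the second edges, so the seed is valid. It has
type $(6,5)$, and thus $(2+4i,2+3j)$ is realized for all $i,j\ge0$. For
instance, $i=j=0$ gives the magic cycle $5,1,6,2,10,7,4$, of constant $20$.
}

\section{The magic constants of cycles. Case $q\ge4$}

Each line of the tables below contains a family of types depending on $i$ and
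$j$, a constant $k$, and a seed. The seed has the type obtained for $i=j=1$,
and the family is the one that Proposition \ref{stretch} associates with it.

\begin{table}[ht]
\caption{Seeds with two parameters.}
\label{T1}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r|l|c|p{10.2cm}}
 & $(p,q)$ & $k$ & seed\\
\hline
1 & $(4+4i,\,3+3j)$ & 58 &
14, \un{2}, 15, 3, 16, 4, 37, 20, 8, \un{19}, 7, 18, 6, \ov{29}, 5, 25, 11, \un{21}, 10, \ov{36}, 9\\
2 & $(5+4i,\,3+3j)$ & 61 &
15, \un{2}, 16, 3, 17, 4, 39, 21, 8, \un{20}, 7, 19, 6, \ov{31}, 5, 26, 23, 11, \un{22}, 10, \ov{38}, 9\\
3 & $(2+4i,\,6+3j)$ & 67 &
16, \un{1}, 17, 2, 18, 3, 19, 4, 20, 7, \un{21}, 8, 22, 9, 35, 6, \ov{34}, 5, 29, 25, 12, \un{24}, 11, \ov{42}, 10\\
4 & $(7+4i,\,3+3j)$ & 67 &
18, \un{1}, 19, 2, 20, 3, 21, 13, 22, 6, \un{23}, 7, 24, 35, \ov{5}, 34, 29, 12, \un{25}, 11, 42, 10, \ov{41}, 9\\
\hline
5 & $(4+4i,\,1+3j)$ & 48 &
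1, \un{13}, 2, \ov{26}, 3, 18, 9, 17, 8, \un{16}, 7, \ov{31}, 6, 30, 14, \un{5}, 15\\
6 & $(1+4i,\,4+3j)$ & 54 &
13, \un{1}, 14, 2, 15, 5, \un{16}, 6, 17, 7, \ov{35}, 8, 10, \un{19}, 9, 27, 3, \ov{28}, 4, 21\\
7 & $(2+4i,\,4+3j)$ & 57 &
14, \un{1}, 15, 2, 16, 5, \un{17}, 6, 18, 7, \ov{37}, 8, 11, \un{20}, 10, 19, 29, 3, \ov{30}, 4, 22\\
8 & $(7+4i,\,4+3j)$ & 72 &
19, \un{1}, 20, 2, 21, 3, 22, 14, 23, 6, \un{24}, 7, 25, 8, 38, \ov{5}, 37, 31, 28, 12, \un{27}, 11, 46, 10, \ov{45}, 9\\
\hline
9 & $(2+4i,\,2+3j)$ & 47 &
12, \un{1}, 13, 2, 14, 3, \ov{24}, 4, 25, 16, \un{5}, 15, 9, \un{17}, 8, \ov{29}, 7\\
10 & $(3+4i,\,5+3j)$ & 65 &
16, \un{1}, 17, 2, 18, 3, 19, 4, 20, 7, \un{21}, 8, 22, 34, 6, \ov{33}, 5, 28, 24, 12, \un{23}, 11, \ov{40}, 10\\
11 & $(5+4i,\,5+3j)$ & 71 &
2, \un{17}, 3, 18, 4, 19, 5, \ov{35}, 6, 36, 7, 37, 8, \un{20}, 9, 21, 10, 22, 11, \ov{44}, 12, 14, \un{25}, 13, 24, 46\\
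12 & $(6+6i,\,2+3j)$ & 65 &
18, \un{1}, 19, 2, \un{23}, 3, 24, 4, \ov{25}, 5, 26, 9, \un{27}, 10, 22, \ov{32}, 21, 31, 14, 8, \ov{42}, 7, 41\\
13 & $(2+6i,\,5+3j)$ & 68 &
3, \un{15}, 4, 16, 5, 17, 6, 18, 9, \un{19}, 10, 20, 11, \ov{21}, 12, 34, 8, \ov{33}, 7, 29, 25, \un{13}, 24, \ov{43}, 23\\
14 & $(10+6i,\,5+3j)$ & 92 &
11, \un{15}, 12, 16, 13, 17, 14, 60, 31, 2, \un{32}, 3, 33, 4, 34, 5, 35, 6, \ov{36}, 7, 37, 47, 21, \ov{46}, 20, 45, 28, 22, \un{29}, 23, 39, \ov{44}, 38
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Seeds for small values of $p$.}
\label{T2}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r|l|c|p{10.2cm}}
 & $(p,q)$ & $k$ & seed\\
\hline
15 & $(0,\,1+j)$ & 14 & 1, \un{4}, 2, 5, 3\\
16 & $(1,\,1+2j)$ & 22 & 1, 12, 2, \un{6}, 3, 4, \un{7}, 5\\
17 & $(1,\,2+2j)$ & 27 & 1, \un{7}, 2, 8, 3, 4, \un{9}, 5, 10, 11\\
18 & $(3,\,3j)$ & 28 & 1, \un{7}, 2, 18, 4, \un{11}, 5, 9, \un{3}, 10\\
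19 & $(3,\,4+3j)$ & 48 &
11, \un{1}, 12, 2, 13, 3, 20, 9, \un{18}, 8, 17, 24, 14, 4, \un{15}, 5, 16, 6\\
20 & $(4,\,2+3j)$ & 41 &
1, \un{10}, 2, 11, 3, 26, 6, 14, 5, \un{13}, 4, 17, 16, \un{7}, 15
\end{tabular}
\end{table}

\begin{lemma}
\label{tables12}
For all $i,j\ge0$, the pairs $(p,q)$ listed in Tables \ref{T1} and \ref{T2} are
realized.
\end{lemma}

\begin{proof}
Conditions (V1)--(V3) are checked for each seed by the computation shown in the
example, which is line 9. The common value of the sums \eqref{balance} for
$\cP$ is $12$ in lines 1--11 and $18$ in lines 12--14, while $\cP$ is empty in
lines 15--20. The common value for $\cQ$ is $5$ in line 15, $10$ in lines 16
and 17, and $15$ in all the other lines. Every listed pair satisfies
$p+2q+1\ge3$, so Proposition \ref{stretch} applies.
\end{proof}

Lines 15--17 give another proof of Theorem B. The labelings in lines 15 and 16
are the classical ones for the least constant, see \cite{WBMS}.

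\begin{theorem}
\label{large}
If $p\ge0$ and $q\ge4$, then $(p,q)$ is realized.
\end{theorem}

\begin{proof}
We use Lemma \ref{tables12}. Lines 15--17 cover $p\le1$, so let $p\ge2$. There
are three cases.
\smallskip

\noindent\underline{Case 1}: $q\equiv0\pmod3$. Then $q\ge6$. Lines 1--4 cover
$p=2$ and every $p\ge4$, and line 18 covers $p=3$.
\smallskip

\noindent\underline{Case 2}: $q\equiv1\pmod3$. Lines 5--8 cover $p=2$ and every
$p\ge4$, and line 19 covers $p=3$.
\smallskip

\noindent\underline{Case 3}: $q\equiv2\pmod3$. Then $q\ge5$. Lines 10 and 11
cover every odd $p\ge3$. Lines 12--14 cover $p=2$ and every even $p\ge6$, and
line 20 covers $p=4$.
\end{proof}

\section{The magic constants of cycles. Case $0\le q\le3$}

It remains to treat the constants $k\in[3n-2,3n+1]$. Some of the corresponding
types already appear in Tables \ref{T1} and \ref{T2}. For most of the others we
use seeds in which $\cQ$ is empty.

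\begin{table}[ht]
\caption{Seeds for small values of $q$.}
\label{T3}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r|l|c|p{10.2cm}}
 & $(p,q)$ & $k$ & seed\\
\hline
21 & $(7+4i,\,0)$ & 37 & 18, 14, 2, \ov{20}, 1, 17, 12, 3, \ov{23}, 4, 24, 6\\
22 & $(9+4i,\,0)$ & 43 & 14, 4, \ov{26}, 5, 27, 7, 8, 15, 6, 16, 24, \ov{2}, 23, 19\\
\hline
23 & $(5+4i,\,1)$ & 36 & 6, 11, 22, \ov{4}, 23, 5, 7, 13, 2, \ov{20}, 1, 18\\
24 & $(6+4i,\,1)$ & 39 & 6, 25, 5, \ov{24}, 4, 12, 1, \ov{21}, 2, 22, 14, 7, 13\\
25 & $(7+4i,\,1)$ & 42 & 7, 13, 4, \ov{26}, 5, 27, 6, 8, 15, 24, \ov{2}, 23, 1, 21\\
\hline
26 & $(3+4i,\,2)$ & 35 & 1, \ov{18}, 2, 19, 3, 12, 17, 7, 5, \ov{22}, 4, 10\\
27 & $(4+4i,\,2)$ & 38 & 8, 5, \ov{24}, 4, 11, 1, \ov{20}, 2, 21, 3, 13, 19, 12\\
28 & $(5+4i,\,2)$ & 41 & 6, 28, 5, \ov{26}, 4, 12, 9, 13, 1, \ov{22}, 2, 23, 3, 14\\
\hline
29 & $(2+6i,\,3)$ & 43 &
3, \ov{10}, 4, 11, 5, 12, 6, 13, 21, 8, \ov{20}, 7, 19, \ov{23}, 18\\
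30 & $(4+6i,\,3)$ & 49 &
14, 1, 15, 2, 18, 3, \ov{19}, 4, 20, 8, 17, \ov{23}, 16, 11, 31, \ov{6}, 30\\
31 & $(6+6i,\,3)$ & 55 &
6, 11, 7, 12, 17, 13, 18, \ov{27}, 19, 28, 4, 22, 3, \ov{21}, 2, 20, 34, \ov{5}, 35
\end{tabular}
\end{table}

\begin{lemma}
\label{table3}
For all $i\ge0$, the pairs $(p,q)$ listed in Table \ref{T3} are realized. So
are $(5,0)$ and $(3,1)$.
\end{lemma}

\begin{proof}
The seeds are checked as before. The common value of the sums \eqref{balance}
for $\cP$ is $12$ in lines 21--28 and $18$ in lines 29--31, and Proposition
\ref{stretch} gives the first assertion.

The last two types belong to the hexagon, whose labelings are listed in
\cite{WBMS}. The cycle $1,6,11,3,7,8$, with edge labels $12,2,5,9,4,10$, has
constant $19$ and type $(5,0)$. The cycle $1,8,4,2,5,10$, with edge labels
$9,6,12,11,3,7$, has constant $18$ and type $(3,1)$.
\end{proof}

\begin{theorem}
\label{small}
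Let $p\ge0$ and $0\le q\le3$, with $p+2q+1\ge3$ and $(p,q)\neq(2,1)$. Then
$(p,q)$ is realized.
\end{theorem}

\begin{proof}
We use Lemmas \ref{tables12} and \ref{table3}. If $p\le1$, then $q\ge1$ and
lines 15--17 apply. Assume that $p\ge2$.
\smallskip

\noindent\underline{Case 1}: $q=0$. If $p$ is even, then $(0,p/2)$ is realized
by line 15, and hence $(p,0)$ is realized by Lemma \ref{odd}. Line 18 covers
$p=3$, the first hexagon covers $p=5$, and lines 21 and 22 cover every odd
$p\ge7$.
\smallskip

\noindent\underline{Case 2}: $q=1$. The value $p=2$ is excluded, and the second
hexagon covers $p=3$. Lines 5 and 23--25 cover every $p\ge4$.
\smallskip

\noindent\underline{Case 3}: $q=2$. Lines 9 and 26--28 cover every $p\ge2$.
\smallskip

\noindent\underline{Case 4}: $q=3$. Lines 29--31 cover every even $p\ge2$. Line
18 covers $p=3$, and lines 2 and 4 cover every odd $p\ge5$.
\end{proof}

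We can now prove the conjecture of Godbold and Slater.

\begin{theorem}
\label{main}
Let $n\ge3$ and $k$ be integers. The cycle $C_n$ has an edge-magic labeling
with constant $k$ if and only if
$$
\frac{5n+3}{2}\le k\le\frac{7n+3}{2}
\quad\text{and}\quad
(n,k)\notin\{(5,15),(5,18)\}.
$$
\end{theorem}

\begin{proof}
The conditions are necessary by \eqref{range} and Lemma \ref{five}. Conversely,
assume that they hold. They are invariant under $k\mapsto6n+3-k$, so by Lemma
\ref{dual} we may suppose that $k\le3n+1$. Then $p=2k-5n-3$ and $q=3n+1-k$ are
non-negative and $p+2q+1=n\ge3$. Moreover $(p,q)\neq(2,1)$, because this pair
corresponds to $(n,k)=(5,15)$. By Theorems \ref{large} and \ref{small}, the
pair $(p,q)$ is realized, and a magic cycle of this type has length $n$ and
constant $k$.
\end{proof}

In the terminology of \cite{LMP1,TMI}, every cycle other than $C_5$ is
therefore {\em perfect edge-magic}. In a {\em vertex-magic total labeling}, it
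is the sum of the labels of a vertex and of its incident edges that is required
to be constant. On a cycle, moving each label to the next position, from vertex
to edge and from edge to vertex, exchanges the two notions. Theorem \ref{main}
thus also determines the constants of these labelings.

\begin{corollary}
Let $n\ge3$ and $n\neq5$. The constants of the vertex-magic total labelings of
$C_n$ are exactly the integers satisfying \eqref{range}. There are $n+1$ of
them if $n$ is odd, and $n$ if $n$ is even.
\end{corollary}

\end{document}
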